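\documentclass[10pt, a4paper, reqno, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Id}{\mathrm{Id}}
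\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\tr}{tr}

\title[]{A truncated entropy for ancient \\ homogeneous Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an elementary estimate for the Ricci curvature of the short directions of an invariant metric on a compact homogeneous space. It implies that a truncation of Perelman's entropy, which stays bounded under collapse, is still monotone. This gives a short proof of the theorem of Krishnan and Pediconi that an ancient homogeneous Ricci flow on a compact manifold has a gradient shrinking Ricci soliton as a blow-down limit. The proof shows that all blow-down limits are such solitons.
\end{abstract}

\maketitle

\section{Introduction}

A solution $g(t)$ of Hamilton's Ricci flow \cite{Ham82} is {\it ancient} if it exists for all $t<0$. Its behavior in the distant past is described by the limits of its {\it blow-down sequences}
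\begin{equation} \label{eq:blowdown}
g^{(n)}(t) \coloneqq \frac1{\tau^{(n)}}\, g\big(\tau^{(n)}t\big) \,, \qquad \tau^{(n)} \to +\infty \,.
\end{equation}
For non-collapsed solutions of Type I, Perelman's monotone quantities \cite{Per02} produce a gradient shrinking Ricci soliton in the limit \cite{Na10, CZ11}. When the solution collapses, limits can still be taken locally \cite{Gli03, Lott07}, but the entropy diverges and no longer identifies them. \smallskip

More is known for {\it homogeneous} solutions, that is, those whose time slices are all homogeneous. B\"ohm and Lafuente showed that the blow-down limits of immortal ones are expanding solitons \cite{BL18}. The main theorem of Krishnan and Pediconi in \cite{KP26} states that an ancient one on a compact manifold has some blow-down sequence converging locally to a gradient shrinking soliton. We give a short proof of this theorem, in the following stronger form.

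\begin{thmint} \label{thm:A}
Let $g(t)$ be an ancient homogeneous Ricci flow on a compact, connected manifold $M^m$. Then every blow-down sequence has a subsequence that converges locally in the $\mathcal{C}^{\infty}$-topology to a gradient shrinking Ricci soliton. The limit is locally isometric to $\R^s \times (N, |t|\,g_N)$, where $g_N$ is locally homogeneous and $\Ric(g_N)=\frac12 g_N$. The integer $s$ does not depend on the sequence, and $s<m$ unless $g(t)$ is flat.
\end{thmint}

As in \cite{KP26}, local convergence means smooth convergence after pulling back to a fixed ball by the exponential map (see Section \ref{subsect:flows}). \smallskip

The proof rests on an estimate for a single metric. Write $M=\G/\sH$, where $\G$ is a compact group of unitary matrices, and set $Q(X,Y) \coloneqq -\tr(XY)$. Given a $\G$-invariant metric $g$, let $x_1\leq\dots\leq x_m$ be its eigenvalues with respect to $Q$, let $r_1,\dots,r_m$ be the Ricci curvatures of the corresponding eigendirections, and let $\Pi_k$ be the projection onto the first $k$ of these (see Section \ref{subsect:metrics}).

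\begin{thmint} \label{thm:B}
For every $K>0$ there is $C_0=C_0(\G,\sH,K)>0$ such that every $\G$-invariant metric $g$ on $\G/\sH$ with $\Ric(g)\leq Kg$ has the following properties:
\begin{itemize}
\item[i)] $r_1+\dots+r_k \leq C_0\sqrt{x_k}$ for all $1\leq k\leq m$;
\item[ii)] $r_1+\dots+r_k + \frac14|D^g\Pi_k|_g^2 \leq C_0\sqrt{x_k}$ whenever $1\leq k<m$ and $x_{k+1}\geq 4x_k$.
\end{itemize}
\end{thmint}

Here is how Theorem \ref{thm:A} follows. Up to normalization, Perelman's entropy of the rescaled metric $g(t)/|t|$ with constant potential is $2\,\scal+\sum_i\log x_i$. We replace the logarithm near $0$ by a multiple of the square root, so that the functional becomes bounded from below. Claim i) is exactly what is needed for it to remain monotone. It follows that the rescaled Ricci endomorphism tends to $0$ on the collapsing directions and to $\frac12$ on the others. By claim ii), this splitting becomes parallel, and the limit is a product. \smallskip

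We take three facts about the Ricci flow from the literature, all of which are also used in \cite{KP26}: the Type I estimate of \cite{BLS19}, Shi's derivative estimates, and local compactness. The argument in \cite{KP26} goes on to use a diameter bound, equivariant Gromov--Hausdorff limits, the fibration theorems of Fukaya and Naber--Tian, Cheeger--Fukaya--Gromov symmetrization, Colding's volume convergence theorem, and an iterated blow-down that reduces the problem to the non-collapsed case. None of this is needed here, and the non-collapsed case is covered by the same proof. \smallskip

A refinement of the main theorem, stated in \cite[Theorem 5.1]{KP26}, asserts that the Einstein factor is the quotient of $M$ by a {\it compact} torus and is also the Gromov--Hausdorff limit. We do not prove this refinement in general, because it can fail. On $\mathsf{SU}(2)\times\mathsf{SU}(2)$ there is an ancient solution that collapses along an irrational line, and whose Gromov--Hausdorff blow-down is not Einstein (Proposition \ref{prop:example}). We prove a corrected statement in Theorem \ref{thm:structure}: the collapsing directions converge to a single abelian subalgebra, and the refinement holds whenever this subalgebra generates a closed subgroup. \smallskip

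Several earlier works are close to ours. Ordering the eigenvalues of the metric and using the sign of the Ricci curvature in the longest direction is an idea found in \cite{Boe15}. Pediconi \cite{Ped19} showed algebraically that directions which shrink with bounded curvature subconverge to an abelian subalgebra (see also \cite[Theorem A]{KPS25}); Lemma \ref{lem:brackets} is a quantitative version of this. In \cite[Theorem D]{KPS25}, Krishnan, Pediconi and Sbiti obtained an Einstein limit from a different monotone functional, assuming that the collapsing torus is unique, maximal, and acts isometrically. They left its uniqueness open in general. Finally, Lemma \ref{lem:triple} is a {\L}ojasiewicz-type inequality for the Cartan $3$-form, for which we claim no novelty. \medskip

Section \ref{sect:prel} fixes the notation and states the results we quote. Theorem \ref{thm:B} is proved in Section \ref{sect:short} and Theorem \ref{thm:A} in Section \ref{sect:main}. The appendices are not used in these proofs. Appendix \ref{app:structure} identifies the Einstein factor and the Gromov--Hausdorff limit, and Appendix \ref{app:example} contains the example.

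\section{Preliminaries} \label{sect:prel}

We write $D=D^g$ for the Levi-Civita connection and $|\cdot|=|\cdot|_g$ for the norm of the metric under consideration. The letter $C$ denotes a positive constant that may change from line to line.

\subsection{Ancient homogeneous Ricci flows and their local limits} \label{subsect:flows} \hfill \par

Let $g(t)$, $t<0$, be a homogeneous Ricci flow on a compact, connected manifold $M^m$. By uniqueness of solutions, the isometry group of $g(t)$ is non-decreasing in $t$. Its identity component is therefore constant for $t\ll0$, and we call it $\G$. Then $M=\G/\sH$ and every $g(t)$ is $\G$-invariant.

By \cite[Theorem 1]{BLS19}, every homogeneous Ricci flow on an interval $[a,b]$ satisfies
$$
|\Rm(g(b))| \leq C(m)\max\big\{\tfrac1{b-a},\ \scal(g(b))-\scal(g(a))\big\} \,.
$$
Since $\partial_t\,\scal=2|\Ric|^2\geq\frac2m\scal^2$ on all of $(-\infty,0)$, we have $0\leq\scal(g(t))\leq \frac m{2|t|}$. Letting $a\to-\infty$ gives $|\Rm|\leq C\,\scal$, and Shi's estimates \cite{Shi89} then give
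\begin{equation} \label{eq:typeI}
\big|D^k\Rm(g(t))\big| \leq C(m,k)\,|t|^{-1-\frac k2} \quad\text{for all $k\geq0$ and $t<0$} \,.
\end{equation}
We also get $\partial_t\,\scal\leq C\,\scal^2$. Hence
\begin{equation} \label{eq:nonflat}
\liminf_{t\to-\infty}|t|\,\scal(g(t))>0 \quad\text{unless the flow is flat} \,.
\end{equation}

Choose $K_0>0$ with $|\mathrm{sec}(g(t))|\leq K_0/|t|$, and let $\E\subset\R^m$ be the open ball of radius $\pi/\sqrt{K_0}$. Given a blow-down sequence \eqref{eq:blowdown}, let $f^{(n)}:\E\to M$ be the exponential map of $g^{(n)}(-1)$ at $e\sH$, read in an orthonormal frame. It is a local diffeomorphism by Rauch's theorem. The sequence {\it converges locally in the $\mathcal{C}^{\infty}$-topology} if the pullbacks $(f^{(n)})^*g^{(n)}(t)$ converge, smoothly on compact subsets of $\E\times(-\infty,0)$, to a Ricci flow $g^{(\infty)}(t)$. Up to the normalization $K_0=1$, this is convergence in the sense of \cite[Definition 2.5]{KP26}.

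The bounds \eqref{eq:typeI} control all derivatives of the metrics in these normal coordinates. The Arzel\`a--Ascoli Theorem thus yields the following standard result.

\begin{theorem}[cf.\ \cite{Ham95}; \cite{Gli03}, Theorem 3; \cite{Ped22}, Corollary 3.8] \label{thm:compactness}
Every blow-down sequence of $g(t)$ subconverges locally in the $\mathcal{C}^{\infty}$-topology to a Ricci flow $g^{(\infty)}(t)$ on $\E$, and $g^{(\infty)}(-1)$ is locally homogeneous.
\end{theorem}

\subsection{Invariant metrics on compact homogeneous spaces} \label{subsect:metrics} \hfill \par

Fix an embedding $\G\subset\mathsf{U}(d)$ and the $\Ad(\G)$-invariant inner product $Q(X,Y)=-\tr(XY)$ on $\fg$. Let $\fg=\fh\oplus\fm$ be the $Q$-orthogonal splitting. We identify invariant tensor fields on $\G/\sH$ with $\Ad(\sH)$-invariant tensors on $\fm$. An invariant metric has the form $g=Q(P\,\cdot,\cdot)$, and $P$ commutes with the Casimir operator $-\sum_a\mathrm{ad}(Z_a)^2|_{\fm}$, where $\{Z_a\}$ is a $Q$-orthonormal basis of $\fh$.

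Choose a $Q$-orthonormal basis $e_1,\dots,e_m$ of $\fm$ made of common eigenvectors, with eigenvalues $0<x_1\leq\dots\leq x_m$ for $P$ and $\kappa_1,\dots,\kappa_m$ for the Casimir operator. The numbers
$$
\kappa_i=\sum_a\big|[Z_a,e_i]\big|_Q^2=\sum_j\big|[e_i,e_j]_{\fh}\big|_Q^2
$$
then belong to a finite set that does not depend on $g$. Set $r_i\coloneqq\Ric(e_i,e_i)/x_i$ and $c_{ijl}\coloneqq Q([e_i,e_j],e_l)$. The $c_{ijl}$ are totally skew-symmetric, and the Killing form of $\fg$ takes the value $-2\kappa_i-\sum_{j,l}c_{ijl}^2$ on $(e_i,e_i)$. So the formula \cite[Corollary 7.38]{Bes08} for the Ricci tensor reads
\begin{equation} \label{eq:ric}
r_i=\frac{\kappa_i}{x_i}+\sum_{j,l}c_{ijl}^2\,\frac{x_i^2-(x_j-x_l)^2}{4x_ix_jx_l} \,.
\end{equation}

Let $\Pi_k$ be the orthogonal projection onto the span of $e_1,\dots,e_k$, which is the same for $Q$ and for $g$. In particular, $\Pi_0=0$ and $\Pi_m=\Id$. If $x_k<x_{k+1}$, then $\Pi_k$ is $\Ad(\sH)$-invariant. Its covariant derivative is $D_X\Pi_k=[S(X),\Pi_k]$, where the Nomizu operator $S$ is given by $g(S(e_j)e_i,e_l)=\frac12c_{jil}(x_i+x_l-x_j)$ (see \cite[Chapter X, Theorem 3.3]{KN69}). Therefore
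\begin{equation} \label{eq:DPi}
|D\Pi_k|^2=\sum_j\,\sum_{i\leq k<l}c_{ijl}^2\,\frac{(x_i+x_l-x_j)^2}{2x_ix_jx_l} \,.
\end{equation}

\section{Ricci curvature of the short directions} \label{sect:short}

In this section we prove Theorem \ref{thm:B}. Throughout, $g$ is an invariant metric with $\Ric(g)\leq Kg$, and constants depend only on $K$ and on the groups $\sH\subset\G\subset\mathsf{U}(d)$.

We group the terms of \eqref{eq:ric} by triples of indices. For a triple $i<j<l$, write $(x,y,z)\coloneqq(x_i,x_j,x_l)$ and
$$
\mu\coloneqq\frac{c_{ijl}^2}{2xyz} \,,\qquad \alpha\coloneqq y+z-x \,,\qquad \beta\coloneqq x+z-y \,,\qquad \gamma\coloneqq x+y-z \,.
$$
The triple contributes $\mu\beta\gamma$ to $r_i$, $\mu\alpha\gamma$ to $r_j$, and $\mu\alpha\beta$ to $r_l$. Since $x\leq y\leq z$, we have
\begin{equation} \label{eq:abc}
|\gamma|\leq\beta\leq\alpha \,,\qquad \beta\geq x \,,\qquad \alpha\geq z \,.
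\end{equation}
Thus {\it the contribution to the largest index is non-negative, and bounds the other two in absolute value}. This has the consequence that short directions almost commute.

\begin{lemma} \label{lem:brackets}
For all $i,j$, we have $\kappa_i\leq Cx_i$ and $\big|[e_i,e_j]\big|_Q^2\leq C\max\{x_i,x_j\}$.
\end{lemma}

\begin{proof}
Let $a_l$ be the sum of $\kappa_l/x_l$ and of the terms $\mu\alpha\beta$ over all triples with largest index $l$. Every other triple that contributes to $r_l$ has largest index greater than $l$, and contributes at least $-\mu\alpha\beta$. Hence
$$
a_l\leq r_l+a_{l+1}+\dots+a_m \,.
$$
As $r_l\leq K$, downward induction gives $a_l\leq2^{m-l}K$. In particular, $\kappa_l\leq Cx_l$. By \eqref{eq:abc}, each triple satisfies $c_{ijl}^2\leq2y\,\mu\alpha\beta\leq Cy$. The median $y$ of three numbers is at most the maximum of any two of them. So $c_{ijl}^2\leq C\max\{x_i,x_j\}$ for indices in any order, and we conclude from $|[e_i,e_j]|_Q^2\leq\kappa_i+\sum_lc_{ijl}^2$.
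\end{proof}

The next lemma shows that, on almost commuting vectors, the structure constants are of higher order than the brackets.

\begin{lemma} \label{lem:triple}
All $X,Y,Z\in\mathfrak{u}(d)$ satisfy $\,Q([X,Y],Z)^2\leq C(d)\,\big|[X,Y]\big|_Q\,\big|[X,Z]\big|_Q\,\big|[Y,Z]\big|_Q$.
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for the Hilbert--Schmidt norm, which extends $|\cdot|_Q$. After conjugating, we may assume that $Z=\sqrt{-1}\,\mathrm{diag}(\lambda_1,\dots,\lambda_d)$ with $\delta_a\coloneqq\lambda_{a+1}-\lambda_a\geq0$. Then $Z=\sqrt{-1}\,\big(\lambda_1\Id+\sum_a\delta_ap_a\big)$, where $p_a$ is the projection onto the last $d-a$ coordinates. Since commutators are traceless,
$$
\big|Q([X,Y],Z)\big|\leq\sum_{a=1}^{d-1}\delta_a\theta_a \,,\qquad \theta_a\coloneqq\big|\tr([X,Y]p_a)\big| \,.
$$
On the one hand, $\theta_a\leq\sqrt d\,\|[X,Y]\|$. On the other hand, $[p_aXp_a,p_aYp_a]$ is traceless, so only the off-diagonal blocks $X_a\coloneqq p_aX(\Id-p_a)$ and $Y_a\coloneqq p_aY(\Id-p_a)$ contribute to $\theta_a$, and $\theta_a\leq2\|X_a\|\|Y_a\|$. Taking the bracket with $Z$ multiplies each entry of these blocks by a number of modulus at least $\delta_a$. Hence $\delta_a^2\theta_a\leq2\|[X,Z]\|\|[Y,Z]\|$. The product of the two bounds is the required estimate for $(\delta_a\theta_a)^2$.
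\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since the $\kappa_i$ lie in a fixed finite set, Lemma \ref{lem:brackets} gives $\kappa_i\leq C\kappa_i^{3/2}\leq Cx_i^{3/2}$. Thus $\kappa_i/x_i\leq C\sqrt{x_k}$ for $i\leq k$. For a triple $i<j<l$, Lemmas \ref{lem:brackets} and \ref{lem:triple} give $c_{ijl}^2\leq Cz\sqrt y$. Therefore
\begin{equation} \label{eq:mu}
\mu xy\leq C\sqrt y \qquad\text{and}\qquad \mu x^2\leq C\frac{x}{\sqrt y}\leq C\sqrt x \,.
\end{equation}
The contribution of the triple to $r_1+\dots+r_k$ is zero if $k<i$. Otherwise, it is
\begin{align*}
\mu\beta\gamma&=\mu\big(x^2-(z-y)^2\big)\leq\mu x^2 &&\text{if $i\leq k<j$} \,,\\
\mu(\alpha+\beta)\gamma&=2\mu\big(xy-(z-x)(z-y)\big)\leq2\mu xy &&\text{if $j\leq k<l$} \,,\\
\mu(\alpha\beta+\alpha\gamma+\beta\gamma)&=\mu\big(4xy-\gamma^2\big)\leq4\mu xy &&\text{if $l\leq k$} \,.
\end{align*}
We have $x\leq x_k$ in the first case and $y\leq x_k$ in the other two. By \eqref{eq:mu}, every contribution is at most $C\sqrt{x_k}$, which proves i).

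By \eqref{eq:DPi}, the triple contributes $\mu(\beta^2+\gamma^2)$ to $|D\Pi_k|^2$ in the first case, $\mu(\alpha^2+\beta^2)$ in the second, and nothing otherwise. In the first case,
$$
\beta\gamma+\tfrac14(\beta^2+\gamma^2)\leq\tfrac12(\beta+\gamma)^2=2x^2 \,.
$$
In the second case, the hypothesis $x_{k+1}\geq4x_k$ gives $z\geq4y$, so $\gamma\leq-z/2$ and
$$
(\alpha+\beta)\gamma+\tfrac14(\alpha^2+\beta^2)=2z\gamma+\tfrac12\big(z^2+(y-x)^2\big)\leq0 \,.
$$
Together with \eqref{eq:mu}, this proves ii).
\end{proof}

\section{Monotonicity and convergence to a soliton} \label{sect:main}

Let $g(t)$ be as in Theorem \ref{thm:A}, and consider the rescaled metrics
$$
\bar g(\sigma)\coloneqq e^{-\sigma}g(-e^{\sigma}) \,,\qquad \sigma\geq0 \,.
$$
Unless another metric is indicated, the objects of Section \ref{subsect:metrics} and all norms now refer to $\bar g(\sigma)$. We regard $\Ric$ as an endomorphism of $\fm$ and denote $\frac{\mathrm d}{\mathrm d\sigma}$ by a prime. The Ricci flow equation gives
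\begin{equation} \label{eq:flow}
P'=P(2\Ric-\Id) \,,\qquad \scal'=\scal-2|\Ric|^2 \,.
\end{equation}
By \eqref{eq:typeI} and the evolution equation of the Ricci tensor, $|\Ric|$ and $|\Ric'|$ are bounded. In particular, Theorem \ref{thm:B} applies to all $\bar g(\sigma)$ with one constant $C_0$. We define
$$
w(x)\coloneqq\min\big\{1,4C_0\sqrt x\big\} \,,\qquad \varphi(x)\coloneqq\int_0^x\frac{w(u)}u\,\mathrm du \,,\qquad \mathcal W\coloneqq2\,\scal+\sum_{i=1}^m\varphi(x_i) \,,
$$
and abbreviate $w_i\coloneqq w(x_i)$. The function $\varphi$ is positive and $\mathcal C^1$ on $(0,\infty)$, and it differs from $\log x$ by a constant for large $x$. Since $\scal\geq0$, the {\it truncated entropy} $\mathcal W$ is positive.

\begin{proposition} \label{prop:monotone}
The truncated entropy satisfies
\begin{equation} \label{eq:monotone}
\mathcal W'\leq-\big|2\Ric-w(P)\big|^2-\frac12\sum_{i=1}^mw_i(1-w_i) \,.
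\end{equation}
\end{proposition}

\begin{proof}
The function $\sum_i\varphi(x_i)=\tr\varphi(P)$ has derivative $\tr\big(\frac{\mathrm d\varphi}{\mathrm dx}(P)P'\big)$, as one sees by approximating $\varphi$ by polynomials in $\mathcal C^1_{\rm loc}$. So \eqref{eq:flow} gives
\begin{align*}
\mathcal W'&=2\sum_ir_i-4|\Ric|^2+\sum_iw_i(2r_i-1)\\
&=-\big|2\Ric-w(P)\big|^2-\sum_iw_i(1-w_i)+2\sum_i(1-w_i)r_i \,.
\end{align*}
Set $w_{m+1}\coloneqq1$, so that $0\leq w_{k+1}-w_k\leq1-w_k$ for all $k$. Summation by parts and claim i) of Theorem \ref{thm:B} yield
$$
2\sum_i(1-w_i)r_i=2\sum_k(w_{k+1}-w_k)(r_1+\dots+r_k)\leq2C_0\sum_k(1-w_k)\sqrt{x_k}=\frac12\sum_kw_k(1-w_k) \,.
$$
The last equality holds because either $w_k=1$ or $w_k=4C_0\sqrt{x_k}$.
\end{proof}

\begin{corollary} \label{cor:asymptotics}
There is an integer $0\leq s\leq m$ such that, with $\Pi\coloneqq\Pi_s$ and $A\coloneqq2\Ric-(\Id-\Pi)$, the following hold as $\sigma\to+\infty$:
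\begin{itemize}
\item[i)] $x_i\to0$ for $i\leq s$, while $C^{-1}\leq x_i\leq C$ for $i>s$;
\item[ii)] $|A|\to0$;
\item[iii)] $|D\Pi|\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\mathcal W$ is positive and non-increasing, $x_m$ is bounded and both terms on the right of \eqref{eq:monotone} are integrable on $[0,\infty)$. We use twice that an integrable Lipschitz function on a half-line tends to zero.

By \eqref{eq:flow} and the min-max principle, each $\log x_i$ is Lipschitz in $\sigma$, and hence so is each $w_i$. Therefore $w_i(1-w_i)\to0$, and by continuity $w_i$ tends to $0$ or to $1$. As the $w_i$ are ordered, this defines $s$ and proves i).

From now on, let $\sigma$ be large. Then $|w(P)-(\Id-\Pi)|^2\leq\sum_iw_i(1-w_i)$, so $|A|^2$ is integrable. We claim that
\begin{equation} \label{eq:Pi'}
|\Pi'|\leq2|A| \,.
\end{equation}
This is trivial if $s\in\{0,m\}$. Otherwise $x_{s+1}\geq4x_s$, so $\Pi$ is smooth in $\sigma$. Take matrices in the orthonormal basis $\{e_i/\sqrt{x_i}\}$. Differentiating $\Pi^2=\Pi$ shows that $\Pi'_{ij}=0$ unless exactly one of $i,j$ is at most $s$. Differentiating $[P,\Pi]=0$ gives $[P,\Pi']=P[\Pi,A]$ by \eqref{eq:flow}. The remaining entries thus satisfy $|\Pi'_{ij}|=\frac{x_i}{|x_i-x_j|}|A_{ij}|\leq2|A_{ij}|$, which proves \eqref{eq:Pi'}. It follows that $|A|$ and $|A'|$ are bounded. So $|A|^2=\tr(A^2)$ is Lipschitz, and ii) holds.

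Claim iii) is trivial if $s\in\{0,m\}$. Otherwise, since $r_1+\dots+r_s=\frac12\tr(\Pi A)$, claim ii) of Theorem \ref{thm:B} gives $\frac14|D\Pi|^2\leq C_0\sqrt{x_s}-\frac12\tr(\Pi A)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:compactness}, a subsequence of the given blow-downs converges locally to a Ricci flow $g^{(\infty)}(t)$ on $\E$. Fix $t<0$ and note that $g^{(n)}(t)=|t|\,\bar g(\sigma_n)$, where $\sigma_n=\log(\tau^{(n)}|t|)\to+\infty$. By Corollary \ref{cor:asymptotics}, the pullbacks $(f^{(n)})^*\Pi(\sigma_n)$ converge locally uniformly to the field of endomorphisms
$$
\Id-2|t|\,\Ric\big(g^{(\infty)}(t)\big) \,,
$$
and their covariant derivatives tend to zero. The Christoffel symbols also converge, so the convergence is in $\mathcal C^1_{\rm loc}$. Hence this field is a parallel orthogonal projection of rank $s$.

In particular, $g^{(\infty)}(t)$ has parallel Ricci tensor for every $t$. Under the Ricci flow, the time derivative of the Levi-Civita connection is linear in $D\Ric$. So the connection does not depend on $t$, and neither does the Ricci tensor as a bilinear form. Let $\mathcal V$ and $\mathcal H$ be the image and the kernel of the projection at $t=-1$, and write $g^{(\infty)}(-1)=g_{\mathcal V}+g_{\mathcal H}$ accordingly. Then
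$$
\Ric\big(g^{(\infty)}(t)\big)=\tfrac12g_{\mathcal H} \qquad\text{and so}\qquad g^{(\infty)}(t)=g_{\mathcal V}+|t|\,g_{\mathcal H} \quad\text{for all $t<0$} \,.
$$
As $\mathcal V$ and $\mathcal H$ are parallel, this is locally a Riemannian product. The first factor does not depend on $t$, while its curvature is $O(|t|^{-1})$ by \eqref{eq:typeI}. It is therefore flat. The second factor is $(N,|t|\,g_N)$ with $\Ric(g_N)=\frac12g_N$. It is locally homogeneous, because local isometries of $g^{(\infty)}(-1)$ preserve the eigenspaces of the Ricci tensor.

Since $\E$ is simply connected, the flat bundle $\mathcal V$ has a parallel orthonormal frame, and this frame consists of the gradients of functions $u_1,\dots,u_s$. Then
$$
\Ric\big(g^{(\infty)}(t)\big)+\mathrm{Hess}\Big(\frac{u_1^2+\dots+u_s^2}{4|t|}\Big)=\frac1{2|t|}\,g^{(\infty)}(t) \,,
$$
so the limit is a gradient shrinking Ricci soliton. Finally, $s$ was defined without reference to the sequence, and $|t|\,\scal(g(t))\to\frac{m-s}2$ as $t\to-\infty$. By \eqref{eq:nonflat}, $s<m$ unless $g(t)$ is flat.
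\end{proof}

\appendix

\section{The Einstein factor and the Gromov--Hausdorff limit} \label{app:structure}

We keep the notation of Section \ref{sect:main}. Bilinear forms on $\fm$ are extended by zero on $\fh$.

\begin{theorem} \label{thm:structure}
As $\sigma\to+\infty$, the image of $\Pi(\sigma)$ converges to an $\Ad(\sH)$-invariant abelian subalgebra $\ft\subset\fm$ with $[\fh,\ft]=0$. Let $\T\coloneqq\exp(\ft)$ and $\sL\coloneqq\overline{\T}\sH$. Every blow-down sequence has a subsequence for which the following hold:
\begin{itemize}
\item[i)] the metrics $g^{(n)}(-1)$ converge to an $\Ad(\sL)$-invariant semidefinite form $q$ on $\fg$ with kernel $\fh+\ft$;
\item[ii)] the Einstein factor of the local limit is locally isometric to the local quotient $\G/\T\sH$ with the metric $q$;
\item[iii)] $(M,g^{(n)}(-1))$ converges in the Gromov--Hausdorff topology to $\G/\sL$ with the quotient metric of $q$.
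\end{itemize}
In particular, if $\T$ is closed, then the Gromov--Hausdorff limit is Einstein, and the local limit is its product with $\R^s$.
\end{theorem}

\begin{proof}
Set $\sigma_n\coloneqq\log\tau^{(n)}$. Pass to a subsequence along which the blow-downs, the vectors $e_i$ and the numbers $x_i$ converge. Then $\bar g(\sigma_n)$ converges to an $\Ad(\sH)$-invariant form $q$, whose kernel in $\fm$ is the limit $\ft$ of the images of $\Pi(\sigma_n)$. Lemma \ref{lem:brackets} gives $[\fh+\ft,\ft]=0$. Since $\sH$ normalizes $\T$, the set $\sL$ is a compact subgroup. \smallskip

\noindent{\it Step 1: The Einstein factor.}

For $X\in\fg$, the Killing field $X^*$ on $M$ satisfies $|X^*|^2\leq x_m|X|_Q^2$ and $|\Pi X^*|^2\leq x_s|X|_Q^2$ at every point, because $Q$ is $\Ad(\G)$-invariant. Its pullbacks to $\E$ are thus bounded solutions of the elliptic equations $\Delta X^*+\Ric(X^*)=0$. They subconverge smoothly to a Killing field $X^{(\infty)}$ of $g^{(\infty)}(-1)$, which is tangent to $\mathcal H$ and has squared length $q(X,X)$ at the origin. Doing this for a basis of $\fg$, we obtain an infinitesimal isometric action of $\fg$ on the leaf $N$ of $\mathcal H$ through the origin. Its isotropy algebra at the origin is $\fh+\ft$, of codimension $m-s=\dim N$, so it is transitive there. This shows that $q$ is $\mathrm{ad}(\ft)$-invariant, and proves i) and ii). \smallskip

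\noindent{\it Step 2: Covectors that vanish on $\ft$.}

For a fixed $\xi\in\fm^*\setminus\{0\}$, set
$$
u\coloneqq|\xi\circ\Pi|^2=\sum_{i\leq s}\frac{\xi(e_i)^2}{x_i} \,,\qquad v\coloneqq|\xi\circ(\Id-\Pi)|^2=\sum_{i>s}\frac{\xi(e_i)^2}{x_i} \,.
$$
By \eqref{eq:flow}, a constant covector $\eta$ satisfies $(|\eta|^2)'=\langle\eta,\eta\circ(\Pi-A)\rangle$. With \eqref{eq:Pi'}, this shows that $|u'-u|$ and $|v'|$ are at most $5|A|(u+v)$. Hence, for every $\delta>0$, there is a time $\sigma(\delta)$, independent of $\xi$, after which $u=\delta v$ implies $(u-\delta v)'>0$. Consequently, if $u<\delta v$ at a time $\sigma_n>\sigma(\delta)$, then $u<\delta v$ on all of $[\sigma(\delta),\sigma_n]$.

Now let $\xi$ vanish on $\ft$. We apply this to the covectors $\xi\circ(\Id-\Pi(\sigma_n))$, which have $u(\sigma_n)=0$ and converge to $\xi$. In the limit, $\xi$ satisfies $u\leq\delta v$ on $[\sigma(\delta),\infty)$. As $v$ is bounded, $u\to0$ as $\sigma\to+\infty$. In particular, $\xi(e_i)\to0$ for $i\leq s$, so the image of $\Pi(\sigma)$ converges to $\ft$ without passing to a subsequence. Moreover,
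\begin{equation} \label{eq:dual}
|\xi|_{\bar g(\sigma_n)}\to|\xi|_q \quad\text{for all $\xi\in(\fm/\ft)^*$} \,.
\end{equation}

\noindent{\it Step 3: The Gromov--Hausdorff limit.}

The dual of a quotient norm is the restriction of the dual norm. By \eqref{eq:dual} and equivariance, the projection $(M,\bar g(\sigma_n))\to\G/\sL$ therefore changes the length of horizontal vectors by a factor that tends to $1$ uniformly. It remains to show that the diameter of its fiber $\sL/\sH$ tends to zero. Given $\epsilon>0$, choose a bounded set $\Omega\subset\ft$ such that $\exp(\Omega)$ is $\epsilon$-dense in $\overline{\T}$ with respect to $Q$. The lengths of the paths $\rho\mapsto\exp(\rho V)\sH$, for $0\leq\rho\leq1$ and $V\in\Omega$, tend to zero uniformly. Since $\bar g(\sigma_n)\leq CQ$, the fiber has diameter at most $C\epsilon$ for large $n$. This proves iii).
\end{proof}

\section{Collapse along an irrational line} \label{app:example}

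The subgroup $\T$ in Theorem \ref{thm:structure} need not be closed. We use the torus bundle ansatz of \cite{LW17} (see also \cite{PS22}), but let only one direction of the fiber collapse.

\begin{proposition} \label{prop:example}
There is a left-invariant ancient Ricci flow $g(t)$ on $\mathsf{SU}(2)\times\mathsf{SU}(2)$ for which $s=1$ and $\T$ is dense in a maximal torus. As $t\to-\infty$, the metrics $g(t)/|t|$ converge in the Gromov--Hausdorff topology to a product of two round $2$-spheres of different radii.
\end{proposition}

\begin{proof}
Let $\{X_i\}$ and $\{Y_i\}$ be bases of the two copies of $\mathfrak{su}(2)$, with $[X_1,X_2]=X_3$, $[Y_1,Y_2]=Y_3$ and cyclic permutations. Let $\T^2$ be the torus generated by $X_3,Y_3$. A left-invariant, right $\T^2$-invariant metric is the orthogonal sum of $a\,\Id$ on $\langle X_1,X_2\rangle$, $b\,\Id$ on $\langle Y_1,Y_2\rangle$, and a positive definite matrix $h$ on $\langle X_3,Y_3\rangle$. By O'Neill's formulas \cite[Proposition 9.36]{Bes08} for the projection to $S^2\times S^2$, the Ricci flow in the backward time $\tau=-t$ is
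$$
\frac{\mathrm da}{\mathrm d\tau}=2-\frac{h_{11}}a \,,\qquad \frac{\mathrm db}{\mathrm d\tau}=2-\frac{h_{22}}b \,,\qquad \frac{\mathrm d}{\mathrm d\tau}h^{-1}=-\mathrm{diag}\big(a^{-2},b^{-2}\big) \,.
$$
Let $\lambda\coloneqq\sqrt{25/32}$, which is irrational. Set $\epsilon\coloneqq1/\tau$ and
$$
\bar a\coloneqq\epsilon a \,,\qquad \bar b\coloneqq\epsilon b \,,\qquad h^{-1}=\begin{pmatrix}1+\epsilon u&\lambda\\ \lambda&\lambda^2+\epsilon v\end{pmatrix} ,\qquad F\coloneqq v+\lambda^2u+\epsilon uv \,.
$$
In the variable $\sigma=\log\tau$, the flow becomes the autonomous system
$$
\bar a'=2-\bar a-\frac{\lambda^2+\epsilon v}{\bar aF} \,,\quad \bar b'=2-\bar b-\frac{1+\epsilon u}{\bar bF} \,,\quad u'=u-\frac1{\bar a^2} \,,\quad v'=v-\frac1{\bar b^2} \,,\quad \epsilon'=-\epsilon \,.
$$
The point $(\bar a,\bar b,u,v,\epsilon)=\big(\frac32,\frac65,\frac49,\frac{25}{36},0\big)$, where $F=\frac{25}{24}$, is an equilibrium. Since $\epsilon'=-\epsilon$, the form $\mathrm d\epsilon$ vanishes on all generalized eigenspaces of the linearization except the one with eigenvalue $-1$. It is therefore non-zero on the stable subspace, and the stable manifold contains an orbit with $\epsilon>0$. After a shift of $\sigma$, we have $\epsilon=e^{-\sigma}$ along this orbit. It defines a Ricci flow for all $t\ll0$, which is ancient after a time translation. Along it,
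$$
\frac a\tau\to\frac32 \,,\qquad \frac b\tau\to\frac65 \,,\qquad \frac h\tau\to\frac{24}{25}\begin{pmatrix}\lambda^2&-\lambda\\-\lambda&1\end{pmatrix} .
$$
Thus $\ft=\R(X_3+\lambda Y_3)$ and $\overline{\T}=\T^2$. By Theorem \ref{thm:structure}, the Gromov--Hausdorff limit is $S^2\times S^2$, with squared radii $\frac32$ and $\frac65$.
\end{proof}

For this solution, the Gromov--Hausdorff limit of every blow-down sequence is $4$-dimensional and not Einstein, while the Einstein factor of every local limit is $5$-dimensional. Hence \cite[Theorem 5.1]{KP26} does not hold as stated. Neither does the identification of the local limit with the product of the Gromov--Hausdorff limit and a flat factor in \cite[Theorem 4.1]{KP26}. The step affected is \cite[Lemma 4.3(iii)]{KP26}: the diameter of a flat torus can tend to zero although some fixed vector in its Lie algebra does not become short. The statement of the main theorem of \cite{KP26} remains true, by Theorem \ref{thm:A}.

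\end{document}
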